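\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Refining the Grope Filtration of the Knot Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{layers}{Theorem~\ref{layers}}
\newtheorem*{shapes}{Theorem~\ref{shapes}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\BG}{\mathcal{BG}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\del}{\partial}

\begin{document}

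\begin{abstract}
Horn proved that the quotient $\G_h/\G_{h+.5}$ of the Grope filtration of the knot concordance group has infinite rank for each integer $h\geq2$. For $h\geq4$ we divide this quotient into infinitely many layers, defined by Gropes of other shapes, and show that every layer has a free abelian summand of infinite rank. The quotients with $h=3.5,\,4.5,\ldots$ have such summands too. Both statements follow from a theorem that separates shapes of Gropes by means of identities of Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Our manifolds and embeddings are smooth and oriented. Two knots in $S^3$ are concordant when they cobound an annulus in $S^3\times[0,1]$, and connected sum makes the concordance classes into an abelian group $\C$. Cochran, Orr and Teichner~\cite{COT} filtered $\C$ by the subgroups $\G_h$, $h\in\frac12\N$, of knots bounding a Grope of height $h$ in $D^4$. They also defined the solvable filtration $\{\F_h\}$ and proved that $\G_{h+2}\subset\F_h$.

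For integers $h$, Cochran and Teichner~\cite{CT} found elements of infinite order in $\G_h/\G_{h+.5}$. Horn~\cite{Horn}, building on work of Cochran, Harvey and Leidy~\cite{CHL}, proved that this group has infinite rank when $h\geq2$. For $h\geq4$, Jang~\cite{Jang} found a subgroup $\Z_2^\infty$ and Kim~\cite{Kim} found further subgroups of infinite rank. All of these results use $L^{(2)}$-signatures. At the remaining steps, Otto~\cite{Otto} showed that $\F_{n.5}/\F_{n+1}$ is non-trivial for links with many components. The question for knots is discussed in~\cite{DMOP,PP}.

We show that there is much more between two terms of the Grope filtration. A grope can be built in the shape of any iterated commutator $T$; see~\cite{CoT}. Let $\G(T,n)$ consist of the knots that bound a Grope of shape $T$ with Gropes of height $n$ attached to its tips. Consider the commutators
$$T_c=\big[[\bullet,\bullet],[\bullet,[\bullet,\ldots[\bullet,\bullet]\ldots]]\big]$$
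with $c\geq3$ entries, beginning with $T_3=[[\bullet,\bullet],\bullet]$. The subgroups $\G_{n,c}=\G(T_c,n)+\G_{n+2.5}$ form an infinite chain
$$\G_{n+1.5}=\G_{n,3}\ \supset\ \G_{n+2}=\G_{n,4}\ \supset\ \G_{n,5}\ \supset\ \G_{n,6}\ \supset\ \cdots\ \supset\ \G_{n+2.5}.$$
We write $\Z^\infty$ for the free abelian group with basis $e_1,e_2,\ldots$.

\begin{layers}
For all $n\geq2$ and $c\geq3$, the group $\G_{n,c}/\G_{n,c+1}$ has a summand isomorphic to $\Z^\infty$. In particular, so does $\G_h/\G_{h+.5}$ for every $h\in\frac12\N$ with $h\geq3.5$.
\end{layers}

This is a case of a theorem about arbitrary shapes. Regard $T$ as a tree, forget its root, and choose a tip as a new root. The result is a Lie monomial. We say that $T$ \emph{vanishes} on a Lie algebra if all the monomials obtained in this way are identically zero on it. For a set $\T$ of shapes, $\G(\T,n)$ is defined using Gropes whose branches have shapes in $\T$.

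\begin{shapes}
Let $n\geq2$, let $T$ be a tree with $c\geq3$ tips, and let $\fg$ be a rational Lie algebra on which $T$ does not vanish. Let $\T$ be the set of trees that vanish on $\fg$ or have more than $c$ tips. There are knots $K_1,K_2,\ldots\in\G(T,n)$ and a homomorphism $\Phi:\C\to\Z^\infty$ such that $\Phi(K_j)=e_j$ and $\Phi(\G(\T,n))=0$.
\end{shapes}

For example, take $\fg$ to be free. Then the filtration of $\C$ by Gropes of class $c=3,4,5,\ldots$, with Gropes of height $n$ on their tips, has a $\Z^\infty$ summand at every step.

\begin{rem}
Some lower bound on $n$ is necessary. Schneiderman~\cite{Sch} proved that a knot of Arf invariant zero bounds gropes of every class, so Theorem~\ref{shapes} fails for $n=0$. Our argument does not apply to $n=1$, so it adds nothing about $\G_h/\G_{h+.5}$ for $h\leq3$. We also do not determine the isomorphism types of the quotients.
\end{rem}

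Our obstructions are Massey products in solvable covers. Their models are the treatment of Milnor's invariants by grope complements~\cite{KT}, Dwyer's description of Massey products by nilpotent representations~\cite{Dw}, and the third homology obstruction to being homotopy ribbon of Park and Powell~\cite{PP}. Without a ribbon hypothesis one has little control of the homology of a $4$-manifold, and for this reason we take coefficients in injective modules. The cobordisms and the inductive use of Blanchfield forms come from~\cite{CHL}. Anisotropic Blanchfield forms were used to study linear independence by Davis~\cite{Dav}.

The knots are constructed in Section~\ref{examples} and the theorems are proved in Section~\ref{invariants}. Section~\ref{links} gives a consequence for string links. Two algebraic statements are deferred to Section~\ref{algebra}.

\section{Definitions}

The derived series of a group $\pi$ is denoted $\pi^{(k)}$. Zero surgery on a knot $K$ is denoted $M_K$. We put $\Lambda=\Q[t^{\pm1}]$ and $\A(K)=H_1(M_K;\Lambda)$. This module carries the non-singular Blanchfield form $\Bl$, with values in $\Q(t)/\Lambda$.

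A \textbf{tree} is either a single tip $\bullet$ or an unordered bracket $[T',T'']$ of two trees. We identify it with a rooted binary tree. Put $S_0=C_1=\bullet$, $S_{k+1}=[S_k,S_k]$ and $C_{k+1}=[\bullet,C_k]$, so that $T_c=[S_1,C_{c-2}]$.

\begin{defn}
Let $T$ have at least three tips, and let $x$ be one of them. Delete the root of $T$, merge the two edges that met there, and make $x$ the root. The new tree $T_x$ determines, up to sign, a multilinear Lie monomial in the other tips. We say that $T$ \textbf{vanishes on} a Lie algebra $\fg$ if $T_x$ is identically zero on $\fg$ for every $x$.
\end{defn}

\begin{defn}
A circle is a \textbf{grope}. It is its own base circle and its only tip, and its only branch is $\bullet$. Any other grope is formed from a connected surface of positive genus with one boundary circle, the \textbf{first stage}, by attaching a grope along its base circle to each curve of a symplectic basis. Its \textbf{tips} are those of the attached gropes. Its \textbf{branches} are the trees $[T',T'']$, where $T'$ and $T''$ are branches of the gropes attached to a dual pair of curves.

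A \textbf{$\T$-grope} is a grope all of whose branches lie in $\T$. Gropes of \textbf{height} $k$ and $k+1.5$ are $S_k$-gropes and $[S_k,S_{k+1}]$-gropes, respectively. A \textbf{$(\T,n)$-grope} is a $\T$-grope, called the \textbf{trunk}, with a grope of height $n$ attached to each tip.
\end{defn}

As in~\cite{CT,Horn}, a \textbf{Grope} is a grope embedded in a $4$-manifold with the untwisted framing. Thus it has a neighborhood that is the product of an interval with its standard $3$-dimensional thickening. An \textbf{annular} Grope has two boundary circles on its first stage. A disc can be replaced, inside a small $4$-ball, by a Grope of any type. So for $\T\neq\emptyset$ the knots bounding $(\T,n)$-Gropes in $D^4$ form a subgroup $\G(\T,n)$ of $\C$.

Let $R$ be a knot and let $\alpha_1,\ldots,\alpha_r\subset S^3-R$ form a trivial link in $S^3$. To \textbf{infect} $R$ along $\alpha_i$ by $J$ is to replace a neighborhood of $\alpha_i$ by the exterior of $J$, interchanging meridian and longitude.

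A group is \textbf{PTFA} if it has a finite normal series with torsion-free abelian quotients. For such a group $\Gamma$ we use the following facts from~\cite[Section 2]{COT} and~\cite{Str}.
\begin{enumerate}
\item[(F1)] $\Q\Gamma$ is an Ore domain. Its skew field of fractions is denoted $\K$.
\item[(F2)] The rank over $\K$ of a matrix over $\Q\Gamma$ is at least the rank of its augmentation. Hence, for a finitely generated free complex $C$, if $H_2(\Q\otimes_{\Q\Gamma} C)=0$ then $H_2(\K\otimes_{\Q\Gamma} C)=0$.
\item[(F3)] If $\pi_1(M_J)\to\Gamma$ is non-trivial, then $H_*(M_J;\K)=0$.
\end{enumerate}
A closed $\K$-acyclic $3$-manifold $M$ has a Blanchfield form on $H_1(M;\Q\Gamma)$ with values in $\K/\Q\Gamma$. For an injective $\Q\Gamma$-module $I$ we identify $H^k(X;I)$ with $\Hom_{\Q\Gamma}(H_k(X;\Q\Gamma),I)$.

\section{Knots Bounding Gropes of a Given Shape}\label{examples}

Fix $n$, $T$, $c$, $\fg$ and $\T$ as in Theorem~\ref{shapes}. Number the tips $x_1,\ldots,x_c$ of $T$ and choose $\xi_i\in\fg$ so that
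$$\xi:=T_{x_c}(\xi_1,\ldots,\xi_{c-1})\neq0.$$
We build a knot $X_j$ by iterated infection and alter it along a grope to get a knot $X_j'$. The knot $K_j$ will be their difference.

\subsection{The infecting knots}

For a prime $p$, let $J_p$ be a twist knot with Alexander polynomial
$$\Delta_p(t)=pt-(2p-1)+pt^{-1}.$$
Its roots $\omega_p^{\pm1}$ lie on the unit circle and are not roots of unity. The module $\A(J_p)\cong\Q(\omega_p)$ is simple. Choose a null-homologous curve $\gamma_p\subset S^3-J_p$ that generates it. Since $\Bl$ is hermitian and non-singular, $\Bl(\gamma_p,\gamma_p)=r_p/\Delta_p$ for a non-zero rational number $r_p$.

\subsection{The seed knot and the infection curves}

Let $R=J_2$. As a two-bridge knot, its group has a presentation with two meridional generators and one relator. Choose distinct odd primes $p_{j,i}$, for $j\geq1$ and $1\leq i\leq c$, all larger than the length of this relator.

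The group $\Q(\omega_2)^\times/\Q^\times\omega_2^{\Z}$ is infinite, because norms take infinitely many values modulo squares. So there are null-homologous curves $\alpha_1,\ldots,\alpha_c\subset S^3-R$ such that
\begin{equation}\label{indep}
t^k\alpha_i\text{ and }\alpha_l\text{ are $\Q$-linearly independent in $\A(R)$ for all $k\in\Z$ and $i\neq l$.}
\end{equation}
After crossing changes among these curves, they form a trivial link in $S^3$.

Infect $R$ along each $\alpha_i$ by $J_{p_{j,i}}$. Use the result to infect a new copy of $R$ along $\alpha_1$, and continue until $n-1$ copies of $R$ have been used. Call the result $X_j$. It is assembled from copies of $R$ at \textbf{levels} $0,\ldots,n-2$, with level $0$ outermost, and from the knots $J_{p_{j,i}}$ at level $n-1$. A knot group is normally generated by a meridian, so by induction the meridians of level $k$ lie in $\pi_1(S^3-X_j)^{(k)}$. Hence the curves $\gamma_{p_{j,i}}$ lie in $\pi_1(S^3-X_j)^{(n)}$. The Blanchfield form of $X_j$ is that of $R$.

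\subsection{The knots $K_j$}

\begin{prop}\label{construction}
There are a knot $X_j'$, with the same Blanchfield form as $X_j$, and an annular $(T,n)$-Grope in $S^3\times[0,1]$ from $X_j$ to $X_j'$. All stages of its trunk $G_j$ have genus one. The $i$-th tip of $G_j$, pushed into the next stage, is freely homotopic to $\gamma_{p_{j,i}}$ in the complement of $G_j$.
\end{prop}

\begin{proof}
The fundamental group of a $T$-grope with stages of genus one is free on its $c$ tips. Map this grope to $S^3-X_j$, sending the tips to the curves $\gamma_{p_{j,i}}$. These curves bound maps of gropes of height $n$, so the map extends to a $(T,n)$-grope. The standard thickening of a grope is a handlebody, so the map is homotopic to one that embeds the thickening.

Join the base circle by a band to a thin untwisted annulus along $X_j$. This gives an annular grope in $S^3$ between $X_j$ and a knot $X_j'$. The graph of a function from this grope to $[0,1]$, equal to $0$ exactly on $X_j$ and to $1$ exactly on $X_j'$, is the required Grope. A pushed-off tip can be moved vertically to $S^3\times\{0\}$ without meeting the trunk.

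Every loop in the lowest two stages is null-homologous in $S^3-X_j$. Hence $X_j$ has a Seifert surface whose interior misses these stages and the band. Adding the band and the first stage gives a Seifert surface for $X_j'$. The two new basis curves, pushed to opposite sides, bound surfaces in its complement. So the Seifert matrix changes by a block sum with $\left(\begin{smallmatrix}0&\pm1\\0&0\end{smallmatrix}\right)$.
\end{proof}

Put $K_j=X_j'\#-X_j$. Since $X_j\#-X_j$ is slice, $K_j\in\G(T,n)$.

\section{Algebraic Invariants}\label{invariants}

\subsection{Some $4$-manifolds}

Call a compact $4$-manifold $W$ with a PTFA coefficient system \textbf{peripheral} if $H_2(\del W;\K)\to H_2(W;\K)$ is onto. A union of peripheral manifolds along $\K$-acyclic boundary components is peripheral. The following is a version of~\cite[Theorem 6.3]{CHL}.

\begin{lem}\label{isotropy}
Let $W$ be peripheral and let $M$ be a union of $\K$-acyclic components of $\del W$. The Blanchfield form vanishes on the kernel of $H_1(M;\Q\Gamma)\to H_1(W;\Q\Gamma)$.
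\end{lem}

\begin{proof}
A cycle in the kernel bounds a $\Q\Gamma$-chain in $W$ and a $\K$-chain in $M$. Their difference is a class in $H_2(W;\K)$. Up to sign and modulo $\Q\Gamma$, the intersection number of two such classes is the Blanchfield pairing of the two cycles. The intersection form is zero because $W$ is peripheral.
\end{proof}

Consider an annular $(\T',n)$-Grope from a knot $K$ to a knot $K'$, where every tree in $\T'$ has at least three tips. Let $G$ be its trunk and $Y$ the exterior of $G$. Trivialize the normal bundle of each stage of $G$ so that the surface attached to a basis curve $a$ leaves in a constant direction $\theta_a\in S^1$, and so that $K$ and $K'$ get the zero framing. Attach a copy of $D^2\times S^1\times[0,1]$ to $Y$ along a neighborhood in $\del Y$ of each of the tori $K\times S^1$ and $K'\times S^1$. The result $W_G$ has
$$\del W_G=M_{K'}\sqcup-M_K\sqcup M_G.$$

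The manifold $M_G$ is built from the products $\Sigma\times S^1$, where $\Sigma$ runs over the stages of $G$ and the first stage is closed up by two discs. Whenever a stage $\Sigma'$ is attached along $a\subset\Sigma$, a neighborhood of $a\times\theta_a$ is replaced by $\Sigma'\times S^1$, with $\del\Sigma'$ parallel to $a$. Write $m_\Sigma$ for the fiber over $\Sigma$, and $\mu$ for the fiber over the first stage. We identify a tip $x$ with $x\times\theta_x$. Up to conjugation and inversion, the following hold in $\pi_1(M_G)$.
\begin{enumerate}
\item[(R1)] If $\Sigma'$ is attached along $a$, then $a$ is the product of the commutators of the dual pairs of curves on $\Sigma'$.
\item[(R2)] If moreover $b\subset\Sigma$ is dual to $a$, then $m_{\Sigma'}=[m_\Sigma,b]$.
\end{enumerate}
The second holds because the torus over a parallel copy of $b$ is punctured once.

For a tip $x\subset\Sigma$ with dual curve $y$, we define a closed surface $F_x\subset M_G$. If $\Sigma$ is not the first stage, $F_x$ is the torus over a parallel copy of $y$. If $\Sigma$ is the first stage, then $y$ bounds a stage $\Sigma'$ of $G$. In that case $F_x$ is $y\times S^1$, cut open along $y\times\theta_y$ and closed up with two copies of $\Sigma'$. In both cases $F_x$ meets $x$ once and misses the other tips.

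\begin{lem}\label{exterior}
The group $H_1(W_G)$ is infinite cyclic, generated by $\mu$, and the following hold.
\begin{enumerate}
\item Killing the tips reduces $\pi_1(M_G)$ to $\langle\mu\rangle\cong\Z$. The $F_x$ lift to the infinite cyclic cover, and the tips form a basis of $H_1(M_G;\Lambda)$.
\item $W_G$ is peripheral for every PTFA coefficient system with $\Gamma^{(n)}=1$ that does not kill $\mu$.
\item The kernel $P$ of $\A(K')\oplus\A(-K)\to H_1(W_G;\Lambda)$ satisfies $P=P^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
By Alexander duality, $H_1(Y)\cong\Z$ is generated by $\mu$, and $H_2(Y)$ is generated by the surfaces $F_x$ dual to the tips; compare~\cite{KT}. The first assertion follows.

(1) Surgery on $\Sigma\times S^1$ along a dual pair of curves, with the surface framings, lowers the genus of $\Sigma$ by one. Working down from the top stages, we see that surgery on all the tips turns $M_G$ into $S^2\times S^1$. So the trace of this surgery has fundamental group $\langle\mu\rangle$, and the tips generate $H_1(M_G;\Lambda)$. The group $\pi_1(F_x)$ is generated by conjugates of basis curves and of fibers over higher stages, all of which map to zero in $H_1(W_G)$. Thus $F_x$ lifts. Intersecting with the lifts shows that the tips are independent.

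(2) The tips lie in $\pi_1(Y)^{(n)}$, so by (1) the $F_x$ lift to the $\Gamma$-cover. Add $3$-dimensional generators to $C_*(Y;\Q\Gamma)$ to kill these lifts, and apply (F2). We find that the lifts span $H_2(Y;\K)$. This group equals $H_2(W_G;\K)$, because the two added pieces and their attaching regions are $\K$-acyclic.

(3) Part (2) and Lemma~\ref{isotropy} give $P\subset P^\perp$. If $z\in P^\perp$, then $\Bl(-,z)$ extends to a class in $H^1(W_G;\Q(t)/\Lambda)$, since $\Q(t)/\Lambda$ is injective. Its Bockstein vanishes on $M_G$ because $H_1(M_G;\Lambda)$ is free. So the Poincar\'e dual of the Bockstein is a class in $H_2(W_G,\del W_G;\Lambda)$ with boundary $\pm z$.
\end{proof}

We regard a nilpotent rational Lie algebra $\fu$ as a group by the Baker--Campbell--Hausdorff formula. Suppose that $\Gamma$ is as in Lemma~\ref{exterior}(2) and acts on $\fu$. Let $\mathfrak z\subset\fu$ be a central invariant subspace on which $\mu-1$ is injective. A homomorphism $\rho:\pi_1(M_G)\to(\fu/\mathfrak z)\rtimes\Gamma$ covering the coefficient system has an obstruction $o\in H^2(M_G;\mathfrak z)$ to lifting to $\fu\rtimes\Gamma$.

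\begin{lem}\label{evaluate}
\begin{enumerate}
\item The Poincar\'e dual of $o$ is $\sum_x\pm o(F_x)\,x$.
\item If every branch of $G$ vanishes on $\fu$, then $o=0$.
\item Suppose that $G$ is a $T$-grope with stages of genus one. There are conjugates $\ell_i$ of $x_i^{\pm1}$ and $g$ of $\mu^{\pm1}$, independent of $\fu$ and $\rho$, such that $\pm o(F_{x_c})$ is obtained as follows. Form the group commutator of shape $T_{x_c}$ in lifts of $\rho(\ell_1),\ldots,\rho(\ell_{c-1})$. Take the subcommutator made from the tips that the root of $T$ separates from $x_c$, and replace it by its commutator with a lift of $\rho(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu-1$ is injective on $\mathfrak z$, Lemma~\ref{exterior}(1) and the universal coefficient theorem over $\Lambda$ give $H_1(M_G;\mathfrak z)=\bigoplus_x\mathfrak z\,x$. The coefficients of a class are its intersection numbers with the $F_x$. This proves (1).

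On a closed surface that lifts to the $\Gamma$-cover, the value of $o$ is the product of the commutators of lifts of the images of a symplectic basis. So if $x\subset\Sigma$ has dual $y$, then $\pm o(F_x)$ is the commutator of lifts of $\rho(m_\Sigma)$ and $\rho(y)$. When $\Sigma$ is the first stage, the lift of $\rho(y)$ is the product of commutators given by (R1). Otherwise any lifts will do. Expanding $m_\Sigma$ and $y$ by (R1) and (R2) gives (3).

For (2), note that the tips map into $\fu/\mathfrak z$. Invariant ideals of $\fu$ are normal in $\fu\rtimes\Gamma$, so taking a commutator with a lift of $\rho(\mu)$ preserves each of them. Group commutators of elements of two ideals lie in the Lie bracket of the ideals. The same expansion therefore places $o(F_x)$ in the sum of the ideals $T'_x(\fu,\ldots,\fu)$, where $T'$ runs over the branches containing $x$.
\end{proof}

The zero surgeries on the knots from which $X_j$ was assembled will be called its \textbf{pieces}. Thicken each piece by $[0,1]$. In the $0$-ends, glue the surgery solid torus of each piece of positive level to a neighborhood of the corresponding infection curve. This gives the usual cobordism from $M_{X_j}$ to the disjoint union of its pieces~\cite[Section 2]{CHL}. Gluing along meridians instead gives a cobordism from the zero surgery on a connected sum to the zero surgeries on the summands. In both cases the inclusion of the incoming end is an isomorphism on $H_1(-;\Z)$ and on $H_1(-;\Lambda)$.

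\begin{lem}\label{cobordism}
These cobordisms are peripheral for every PTFA coefficient system.
\end{lem}

\begin{proof}
Up to homotopy, each is a rooted tree of manifolds $M_J$, in which every $M_J$ other than the root is glued to its parent along a meridian of $J$. This circle injects into $M_J$ on $H_1(-;\K)$. Indeed, either it is non-trivial in $\Gamma$ and hence acyclic, or the coefficient system on $M_J$ is trivial. Starting at the leaves, it follows that the sum of the groups $H_1(-;\K)$ of the circles injects into that of the $M_J$. By Mayer--Vietoris, the $M_J$ carry all of $H_2(-;\K)$.
\end{proof}

\subsection{Two algebraic statements}

The next two results are proved in Section~\ref{algebra}.

\begin{lem}\label{anisotropy}
Let $B$ be an abelian normal subgroup of a PTFA group $\Gamma$. Take finitely many primes $q_s$, elements $1\neq\eta_s\in B$ and numbers $0\neq\lambda_s\in\Q$. Suppose that $\lambda_s\lambda_{s'}>0$ whenever $q_s=q_{s'}$ and $\eta_s$ is conjugate to $\eta_{s'}^{\pm1}$. If $a_s\in\Q\Gamma$ and
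$$\sum_s\lambda_s\,a_s\,\Delta_{q_s}(\eta_s)^{-1}\,\overline{a_s}\in\Q\Gamma,$$
then $a_s\in\Q\Gamma\,\Delta_{q_s}(\eta_s)$ for every $s$.
\end{lem}

\begin{prop}\label{modules}
Let $\Gamma$ be a countable group with normal subgroups $B\subset\Gamma^1$, where $B$ is torsion-free abelian, $\Gamma^1/B$ is PTFA and $\Gamma/\Gamma^1\cong\Z$. Let $c\geq3$, and let $\eta_1,\ldots,\eta_c\in B$ be pairwise linearly independent elements, each with centralizer $B$. Given primes $p_1,\ldots,p_c$, let $v_i$ be the class of $1$ in $V_i=\Q\Gamma/\Q\Gamma\Delta_{p_i}(\eta_i)$, and let $I_i$ be the injective hull of $V_i$.
\begin{enumerate}
\item[(a)] Each non-zero element of $\Z\Gamma$ whose coefficients have absolute value less than $p_i$ acts injectively on $I_i$. So does $\Delta_q(\eta)$, for primes $q\neq p_i$ and $1\neq\eta\in B$.
\item[(b)] There is a commutative, associative, non-unital $\Q$-algebra $E=\bigoplus E_\sigma$, indexed by the non-empty subsets $\sigma$ of $\{1,\ldots,c-1\}$, on which $\Gamma$ acts by graded automorphisms. Here $E_\sigma E_{\sigma'}\subset E_{\sigma\cup\sigma'}$, and this product is zero if $\sigma\cap\sigma'\neq\emptyset$. There is also a $\Gamma$-invariant bilinear form $\tau:E_{\{1,\ldots,c-1\}}\times I_c\to\Q$. They satisfy:
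\begin{itemize}
\item $E_{\{i\}}=I_i$;
\item every non-zero element of $\Q\Gamma$ acts bijectively on $E_\sigma$ if $2\leq|\sigma|\leq c-2$;
\item $\tau(v_1\cdots v_{c-1},v_c)=1$.
\end{itemize}
\item[(c)] These can be chosen so that, for $g\notin\Gamma^1$, the element $g-1$ acts injectively on $E$, and
$$\tau\Big(\prod_{i\in\sigma}gv_i\prod_{i\notin\sigma,\ i<c}v_i,\ v_c\Big)=0\qquad\text{for every non-empty }\sigma.$$
\end{enumerate}
\end{prop}

\subsection{An obstruction for marked knots}

A \textbf{marked knot} is a pair $(K,z)$ with $z\in\A(K)$, taken up to isotopy and up to replacing $z$ by $tz$. Marked knots form a commutative monoid under connected sum. The sum is well defined because rotating one summand about the connecting strand multiplies its marking by $t^{\pm1}$ and fixes the other marking.

Call $(K,z)$ \textbf{null} if $K$ bounds a $(\T,n)$-Grope in $D^4$, with trunk $G$, such that $z$ dies in $H_1(D^4-G;\Lambda)$. The null pairs form a submonoid. Put $-(K,z)=(-K,-z)$. The standard ribbon disc shows that $(K,z)\#-(K,z)$ is null. So the quotient by the null pairs is an abelian group $\Omega$, whose elements we write as $[K,z]$.

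If $[K,z]=0$, then $(K,z)$ is itself null. Indeed, $(K,z)\#(J,y)$ is null for some null $(J,y)$. Hence $(K,z)\#(J,y)\#-(J,y)$ is null, and we can attach the standard concordance from this knot to $K$.

\begin{prop}\label{obstruction}
Fix $j$ and $0\neq z\in\A(X_j')$. The classes $[X_j',kz]$, $k\geq1$, are linearly independent modulo the subgroup of $\Omega$ generated by $[X_j',0]$, all $[X_l',y]$ with $l\neq j$, and all $[X_l,y]$.
\end{prop}

\begin{proof}
Suppose not. Then some connected sum $(K,z_K)$ of these pairs and their negatives is null, by means of a Grope with trunk $G_0$. Call the summands $\pm(X_j',kz)$ with $k\geq1$ \textbf{active}. We may assume that there is an active summand, and that active summands with the same $k$ have the same sign. Write $p_i=p_{j,i}$.

\medskip\noindent\emph{Step 1: the manifold $W$.}
Remove a small ball to regard $G_0$ as annular, with the unknot at one end. Form $W_{G_0}$ and fill in its boundary component $S^1\times S^2$ with $S^1\times D^3$. Along $M_K$ attach the cobordism to the zero surgeries on the summands. To each $\pm M_{X_l'}$ attach $\pm W_{G_l}$. Finally, to each $\pm M_{X_l}$ attach the cobordism to its pieces.

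The resulting manifold $W$ has $H_1(W)\cong\Z$, generated by $\mu$. Its boundary consists of pieces, of $M_{G_0}$, and of copies of the $\pm M_{G_l}$. By (F3) and Lemmas~\ref{exterior} and~\ref{cobordism}, $W$ is peripheral whenever $\Gamma^{(n)}=1$ and $\mu$ survives in $\Gamma$.

The homomorphism $\Bl(-,z_K)$ extends to $\chi:H_1(W;\Lambda)\to\Q(t)/\Lambda$. Over $W_{G_0}$ this follows from Lemma~\ref{exterior}(3). For $W_{G_l}$, the same lemma shows that $P$ is the graph of an isomorphism of simple modules. So $\A(X_l')$ and $\A(X_l)$ inject into $H_1(W_{G_l};\Lambda)$ with the same image, and $\chi$ extends here too. In particular, on a summand $\pm(X_j',kz)$ with $k\geq0$ we have
\begin{equation}\label{values}
\chi(\alpha_i)=\pm k\,d_i
\end{equation}
up to a power of $t$, for the curves $\alpha_i$ in the piece of level $0$. Here $d_i$ is the image of $\alpha_i$ under a fixed embedding $\A(R)\to\Q(t)/\Lambda$.

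\medskip\noindent\emph{Step 2: the group $\Gamma$.}
Let $\pi=\pi_1(W)$. Put $\pi^{[1]}=[\pi,\pi]$, let $\pi^{[2]}$ be the kernel of $\chi$ on $\pi^{[1]}$, and for $k\geq2$ let $\pi^{[k+1]}$ be the kernel of $\pi^{[k]}\to H_1(\pi^{[k]};\Q)$. Then $\pi^{(k)}\subset\pi^{[k]}$. Put $\Gamma_k=\pi/\pi^{[k]}$ and $B_k=\pi^{[k]}/\pi^{[k+1]}$. For $k\geq2$ we have $H_1(W;\Q\Gamma_k)=B_k\otimes\Q$.

The group of a piece $M=\pm M_{J_q}$ of level $k\geq1$ maps into the abelian subgroup $B_k$ of $\Gamma_{k+1}$. If its meridian has image $\eta\neq1$, then
\begin{equation}\label{induced}
H_1(M;\Q\Gamma_{k+1})=\Q\Gamma_{k+1}\otimes_\Lambda\A(J_q)=\Q\Gamma_{k+1}/\Q\Gamma_{k+1}\Delta_q(\eta),
\end{equation}
and the Blanchfield form is the induced form $(a,b)\mapsto\pm r_q\,a\,\Delta_q(\eta)^{-1}\,\overline b$.

We claim the following about the pieces of level $k$ in the active summands, for $1\leq k\leq n-1$.
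\begin{enumerate}
\item[(i)] Their meridians are non-trivial in $B_k$. Two of these pieces with the same $q$ and opposite signs have meridians that are not conjugate in $\Gamma_{k+1}$, even after inversion.
\item[(ii)] The direct sum of their modules~\eqref{induced} injects into $H_1(W;\Q\Gamma_{k+1})$.
\end{enumerate}
At level $1$, (i) follows from~\eqref{values}, because conjugation multiplies by powers of $\omega_2$ and $|\omega_2|=1$. At any level, (i) implies (ii) by Lemmas~\ref{isotropy} and~\ref{anisotropy}. A meridian of level $k+1$ is a non-zero element $1\otimes\alpha_i$ in the module of its parent, so (ii) at level $k$ implies (i) at level $k+1$. This proves the claim. Set $\Gamma=\Gamma_n$, $B=B_{n-1}$ and $\Gamma^1=\pi^{[1]}/\pi^{[n]}$.

\medskip\noindent\emph{Step 3: the classes $u_i$.}
Choose one active summand and let $M_*$ be its copy of $\pm M_{G_j}$. Let $\ell_1,\ldots,\ell_{c-1},g\in\pi$ be given by Lemma~\ref{evaluate}(3). Let $\ell_c$ be the tip $x_c$, based in the same way as $F_{x_c}$. By Proposition~\ref{construction}, we can choose a base path for the piece $\pm M_{J_{p_i}}$ of this summand so that $\ell_i=\gamma_{p_i}^{\pm1}$. Let $\eta_i\in B$ be its meridian. Its module~\eqref{induced} is then identified with $V_i$, with $\ell_i$ corresponding to $v_i$.

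The $\eta_i$ satisfy the hypotheses of Proposition~\ref{modules}. If $n=2$, they are translates of the $\alpha_i$ in a copy of $\A(R)$ inside $B\otimes\Q$, by~\eqref{values}. If $n>2$, they are translates of the $1\otimes\alpha_i$ in a copy of $\Q[\Gamma/B]\otimes_\Lambda\A(R)$, by (ii) at level $n-2$. In either case they are pairwise independent by~\eqref{indep}. Their stabilizers in $\Gamma/B$ are trivial because $\omega_2$ is not a root of unity.

By (ii) at level $n-1$ and the injectivity of $I_i$, there is a class $u_i\in H^1(W;I_i)$ that is the inclusion on $V_i$ and is zero on the modules of all other active pieces of level $n-1$. In particular, $u_i(\ell_i)=v_i$, and $u_i(\ell_l)=0$ for $l\neq i$.

We will need the following, for any piece $M=\pm M_{J_q}$, active or not:
\begin{equation}\label{vanish}
H^1(M;I_i)=0\quad\text{if $q\neq p_i$ and $\pi_1(M)\to\Gamma$ is non-trivial.}
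\end{equation}
At level $n-1$ this follows from~\eqref{induced} and Proposition~\ref{modules}(a). Otherwise $J_q=R$, whose group is $\langle a,b\mid r\rangle$ with $a$ and $b$ meridians. As $a\neq1$ in $\Gamma$ and $I_i$ is divisible, any class is represented by a crossed homomorphism $f$ with $f(a)=0$. Then the Fox derivative $\del r/\del b$ kills $f(b)$. The image of this derivative in $\Z\Gamma$ has augmentation $\pm1$, and its coefficients are smaller than $p_i$ in absolute value. So $f(b)=0$ by Proposition~\ref{modules}(a).

\medskip\noindent\emph{Step 4: a nilpotent representation.}
Let $\fu=\fg\otimes E$, with bracket $[\zeta\otimes e,\zeta'\otimes e']=[\zeta,\zeta']\otimes ee'$. It is graded by $\fu_k=\bigoplus_{|\sigma|=k}\fg\otimes E_\sigma$, where $1\leq k\leq c-1$. Every tree in $\T$ vanishes on $\fu$. The class $\sum_{i<c}\xi_i\otimes u_i$ gives a homomorphism $\pi\to(\fu/\fu_{>1})\rtimes\Gamma$. We lift it, one degree at a time, to
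$$\rho:\pi\to(\fu/\fu_{c-1})\rtimes\Gamma.$$

The obstruction in degree $k$, where $2\leq k\leq c-2$, lies in $H^2(W;\fu_k)$. Since $\fu_k$ is a $\K$-vector space and $W$ is peripheral, it suffices to show that the obstruction vanishes on $\del W$. On $M_{G_0}$ and the $M_{G_l}$ this is Lemma~\ref{evaluate}(2), because $T$ vanishes on $\fu/\fu_{>k}$. A piece with a non-trivial coefficient system is $\K$-acyclic. On a piece with a trivial coefficient system, the representation has nilpotent image, so it factors through $H_1=\Z$ and lifts. Thus $\rho$ exists.

Let $o\in H^2(W;\fu_{c-1})$ be the obstruction to lifting $\rho$ to $\fu\rtimes\Gamma$. Using $\tau$, form the cup product $\theta=o\cup u_c\in H^3(W;\fg)$, whose coefficients are untwisted. Then $\langle\theta,[\del W]\rangle=0$.

\medskip\noindent\emph{Step 5: evaluation on the boundary.}
On $M_{G_0}$ we have $o=0$ by Lemma~\ref{evaluate}(2). On a piece with a trivial coefficient system, $o=0$ as in Step 4. On any other piece $M=\pm M_{J_q}$ with $q\neq p_c$, we have $u_c=0$ by~\eqref{vanish}. If $q=p_c$, then $H^1(M;\fu_k)=0$ for $1\leq k\leq c-2$, by~\eqref{vanish} and (F3). So the restriction of $\rho$ can be conjugated into $\Gamma$, one degree at a time, and again $o=0$.

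Next consider a copy of $\pm M_{G_l}$ other than $M_*$. By Lemma~\ref{evaluate}(1), it contributes zero if $u_c$ kills its tips. Each tip is freely homotopic to the curve $\gamma_q$ in a piece $M=\pm M_{J_q}$ of level $n-1$ in the same summand. If the coefficient system on $M$ is trivial, then $\gamma_q$ is zero in $H_1(M;\Q\Gamma)$. This is the case for a summand $\pm(X_j',0)$, since by~\eqref{values} and induction its meridians of level $k\geq1$ lie in $\pi^{[k+1]}$. In the remaining cases $u_c$ vanishes on $M$: by its definition if the summand is active, and by~\eqref{vanish} if $l\neq j$.

Only $M_*$ is left. There $u_c$ kills every tip except $x_c$, so
$$\langle\theta,[M_*]\rangle=\pm\tau\big(o(F_{x_c}),v_c\big).$$
We compute $o(F_{x_c})$ from Lemma~\ref{evaluate}(3) by taking terms of lowest degree. The degree one term of $\rho(\ell_i)$ is $\xi_i\otimes v_i$. Group commutators become Lie brackets, and the commutator with a lift of $\rho(g)$ becomes multiplication by $\pm(g-1)$. Let $\sigma$ index the tips that the root separates from $x_c$. Then
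$$o(F_{x_c})=\pm\,\xi\otimes\Big(\prod_{i\in\sigma}gv_i-\prod_{i\in\sigma}v_i\Big)\prod_{i\notin\sigma,\ i<c}v_i.$$
Since $g\notin\Gamma^1$, Proposition~\ref{modules} gives $\langle\theta,[\del W]\rangle=\pm\xi\neq0$. This is a contradiction.
\end{proof}

\subsection{Homomorphisms to $\Z$}

A \textbf{weighted form} is a finite-length $\Lambda$-module $A$ on which $t-1$ is invertible, together with a non-singular hermitian linking form and a function $w:A\to\Omega$ such that $w(0)=0$ and $w(tz)=w(z)$. On an orthogonal sum we use the function $w(z)+w'(z')$. We obtain $-A$ by negating both the form and $w$. A knot $K$ gives the weighted form $\A(K)$, with
$$w(z)=[K,z]-[K,0],$$
and connected sum corresponds to orthogonal sum.

A \textbf{reducer} is a submodule $L\subset L^\perp$ such that $w$ is constant on the cosets of $L$ in $L^\perp$. The weighted form $L^\perp/L$ is then a \textbf{reduction} of $A$. A reduction of a reduction is a reduction. Call $A$ \textbf{reduced} if its only reducer is zero. If $K\in\G(\T,n)$, then $0$ is a reduction of $\A(K)$, by Lemma~\ref{exterior}(3).

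Call a weighted form $A_0$ \textbf{rigid} if its module is simple and $w(3z)-3w(2z)+3w(z)\neq0$ for some $z\in A_0$. The proof below combines the difference argument familiar from the Kac--Bernstein theorem with Dieudonn\'e's argument for splitting an algebra with an invariant form.

\begin{lem}\label{count}
For each rigid $A_0$ with $A_0\not\cong-A_0$, there is an integer-valued function $\phi_{A_0}$ on weighted forms that is additive and unchanged by reduction. Its value on $\pm A_0$ is $\pm1$, and its value on any other weighted form with a simple module is $0$. For a given $A$, we have $\phi_{A_0}(A)=0$ for all but finitely many isomorphism classes of $A_0$.
\end{lem}

\begin{proof}
Say that a submodule $H\subset A$ \emph{splits} if $A=H\oplus H^\perp$ as weighted forms.

We first show that a rigid split submodule $H$ of $A\oplus A'$ lies in $A$ or in $A'$. Otherwise the orthogonal projection $\mathrm{pr}$ to $H$ maps both $A$ and $A'$ onto $H$. Given $z\in H$, choose $a\in A$ and $a'\in A'$ that project to $z$. Write $D_yw=w(\cdot+y)-w$. Then $D_aD_{a'}w=0$ and $D_zw=(D_zw)\circ\mathrm{pr}$. So $D_z^3w(0)=0$ for every $z\in H$, contrary to rigidity.

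In particular, distinct rigid split submodules of $A$ are orthogonal, and there are finitely many of them. Let $m(A)$ be the number of those isomorphic to $A_0$, minus the number of those isomorphic to $-A_0$. Then $m$ is additive and $m(-A)=-m(A)$.

We claim that if $A$ and $A'$ are reduced and $L$ is a reducer of $A\oplus A'$, then
\begin{equation}\label{cancel}
m(L^\perp/L)=m(A)+m(A').
\end{equation}
The orthogonal complement of $L\cap A$ in $A$ is the projection of $L^\perp$ to $A$. So $L\cap A$ is a reducer of $A$, and is zero. Similarly $L\cap A'=0$. Thus $L$ is the graph of an isomorphism $f:H\to H'$ between submodules of $A$ and $A'$, and $f$ negates the forms.

For $h\in H$ and $y\in H^\perp$ we have $(y,0)\in L^\perp$, so $w(y+h)+w'(fh)=w(y)$. Therefore
$$w'(fh)=-w(h)\qquad\text{and}\qquad w(y+h)=w(y)+w(h).$$
On $H_0=H\cap H^\perp$ the function $w$ is additive and $t$-invariant, so it vanishes on $(t-1)H_0=H_0$. The second equation now shows that $w$ is constant on the cosets of $H_0$ in $H_0^\perp=H+H^\perp$. So $H_0$ is a reducer and is zero. Hence $H$ splits, and likewise $H'$ splits. We have $H'\cong-H$ and $L^\perp/L\cong H^\perp\oplus H'^\perp$, which gives~\eqref{cancel}.

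Define $\phi_{A_0}(A)=m(A_1)$, where $A_1=L_1^\perp/L_1$ is any reduced reduction of $A$. One exists because $A$ has finite length. If $A_2=L_2^\perp/L_2$ is another, the diagonal image $L$ of $L_1^\perp\cap L_2^\perp$ in $A_1\oplus-A_2$ satisfies $L=L^\perp$, and the weight vanishes on it. So $m(A_1)=m(A_2)$ by~\eqref{cancel}. Thus $\phi_{A_0}$ is well defined and unchanged by reduction. It is additive by~\eqref{cancel}. The remaining assertions follow from the definition, since a weighted form with a simple module is reduced.
\end{proof}

\begin{thm}\label{shapes}
Let $n\geq2$, let $T$ be a tree with $c\geq3$ tips, and let $\fg$ be a rational Lie algebra on which $T$ does not vanish. Let $\T$ be the set of trees that vanish on $\fg$ or have more than $c$ tips. There are knots $K_1,K_2,\ldots\in\G(T,n)$ and a homomorphism $\Phi:\C\to\Z^\infty$ such that $\Phi(K_j)=e_j$ and $\Phi(\G(\T,n))=0$.
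\end{thm}

\begin{proof}
Let $A_j$ be the weighted form $\A(X_j')$. By Proposition~\ref{obstruction} it is rigid, and it is not isomorphic to any $\pm\A(X_l)$, or to $\pm A_l$ with $l\neq j$. It is not isomorphic to $-A_j$, because norms from $\Q(\omega_2)$ are positive. Put
$$\Phi(K)=\sum_j\phi_{A_j}(\A(K))\,e_j.$$
By Lemma~\ref{count}, the sum is finite, and $\Phi$ is additive under connected sum. It vanishes on knots that bound $(\T,n)$-Gropes, and in particular on slice knots. So it is a homomorphism on $\C$. Finally, $\Phi(K_j)=\Phi(X_j')-\Phi(X_j)=e_j$.
\end{proof}

\begin{thm}\label{layers}
For all $n\geq2$ and $c\geq3$, the group $\G_{n,c}/\G_{n,c+1}$ has a summand isomorphic to $\Z^\infty$. In particular, so does $\G_h/\G_{h+.5}$ for every $h\in\frac12\N$ with $h\geq3.5$.
\end{thm}

\begin{proof}
By definition, $\G(T_3,n)=\G_{n+1.5}$, $\G(T_4,n)=\G_{n+2}$ and $\G([S_1,S_2],n)=\G_{n+2.5}$. Discarding some top stages turns a $(T_{c+1},n)$-Grope into a $(T_c,n)$-Grope. This gives the chain of subgroups in the introduction.

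Let $\fg$ be the non-abelian Lie algebra of dimension two. Rooting $T_c$ at a tip of $S_1$ gives $C_{c-1}$, which is not identically zero on $\fg$. Rooting $[S_1,S_2]$ at any tip gives $[\bullet,S_2]$, which is identically zero because $\fg$ is metabelian. So for $T=T_c$ the set $\T$ contains both $[S_1,S_2]$ and $T_{c+1}$. By Theorem~\ref{shapes}, $\Phi$ induces a surjection $\G_{n,c}/\G_{n,c+1}\to\Z^\infty$, and any such surjection splits. For $c=3$ the domain is $\G_{n+1.5}/\G_{n+2}$. For $c=4$ it is a quotient of $\G_{n+2}/\G_{n+2.5}$.
\end{proof}

\section{String Links}\label{links}

Let $\BG^m_h$ be the group of concordance classes of $m$-component boundary string links whose closures bound disjoint Gropes of height $h$ in $D^4$. Improving a result of Harvey~\cite{Har}, Horn~\cite{Horn} showed that the abelianization of $\BG^m_h/\BG^m_{h+.5}$ has infinite rank for $m\geq2$ and integers $h\geq2$. Local knotting gives the following.

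\begin{thm}
For $m\geq1$ and $h\in\frac12\N$ with $h\geq3.5$, the abelianization of $\BG^m_h/\BG^m_{h+.5}$ has a summand isomorphic to $\Z^\infty$.
\end{thm}

\begin{proof}
Closing the first strand and forgetting the others defines a homomorphism to $\G_h/\G_{h+.5}$. It is onto, since any knot can be tied locally into the first strand of the trivial string link. Now apply Theorem~\ref{layers}.
\end{proof}

\section{Construction of the Coefficient Modules}\label{algebra}

It remains to prove Lemma~\ref{anisotropy} and Proposition~\ref{modules}. Let $B$ be a torsion-free abelian group. Two elements of $\Q B$ are \textbf{coprime} if they are coprime in $\Q B_0$ for a finitely generated subgroup $B_0$ containing their supports. This does not depend on $B_0$, and it can be tested over $\overline\Q$.

\begin{lem}\label{coprime}
Let $p$ and $q$ be primes, and let $\eta,\eta'\in B-\{1\}$.
\begin{enumerate}
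\item $\Delta_p(\eta)$ and $\Delta_q(\eta')$ are coprime unless $q=p$ and $\eta'=\eta^{\pm1}$.
\item A non-zero $b\in\Z B$ whose coefficients have absolute value less than $p$ is coprime to $\Delta_p(\eta)$.
\item A non-zero $b\in\Q B$ is coprime to $\Delta_p(\eta)$ for all but finitely many $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the $p$-adic valuation to a valuation $\nu$ of $\overline\Q$. The roots of $\Delta_p$ have valuation $\pm1$, and those of $\Delta_q$ have valuation $0$ if $q\neq p$. The irreducible factors of $\Delta_q(\eta)$ in $\overline\Q B_0$ have the form $e-\zeta$, where $e\in B_0$ is primitive, $\eta=e^k$ and $\Delta_q(\zeta^k)=0$. When $\nu(\zeta)\neq0$, call $e\otimes\nu(\zeta)^{-1}\in B\otimes\Q$ the slope of $e-\zeta$. The factors of $\Delta_p(\eta)$ have slope $\eta^{\pm1}$, and (1) follows.

If $e-\zeta$ divides $b$, restrict $b$ to a coset of $\langle e\rangle$ that meets its support. This exhibits $\zeta$ as a root of a polynomial whose non-zero coefficients are among those of $b$. In case (2) this forces $\nu(\zeta)=0$.

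For (3), fix $B_0$ containing the support of $b$. A factor $e'-\zeta'$ of $b$ over a larger subgroup lies over a factor $e-\zeta$ in $\overline\Q B_0$, with $e=e'^k$ and $\zeta=\zeta'^k$. These have the same slope, so only finitely many slopes occur.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{anisotropy}]
Let $F$ be the field of fractions of $\Q B$. Write $a_s=\sum_ga_{s,g}\,g$, where $a_{s,g}\in\Q B$ and $g$ runs over coset representatives for $B$. The given sum lies in $\bigoplus_gFg\subset\K$. Taking its component in $F$ gives
$$\sum_{s,g}\frac{\lambda_s\,a_{s,g}\,\overline{a_{s,g}}}{\Delta_{q_s}(g\eta_sg^{-1})}\in\Q B.$$
Collect the terms with a given denominator $\Delta_q(\eta)$. By Lemma~\ref{coprime}(1), the sum of their numerators is divisible by $\Delta_q(\eta)$. The numbers $\lambda_s$ in these terms have the same sign. So each of these $a_{s,g}$ is killed by every unitary character of $B$ that sends $\eta$ to $\omega_q$. Such characters form a coset of the dual group of $B/\langle\eta\rangle$, and by Fourier inversion they separate the elements of $\Q B/(\Delta_q(\eta))$. Thus $\Delta_{q_s}(g\eta_sg^{-1})$ divides $a_{s,g}$ for all $s$ and $g$, as required.
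\end{proof}

We will pass from $B$ to $\Gamma$ by means of series in the style of Novikov. Suppose that $N'=N\rtimes\langle t\rangle$ and that $I$ is a $\Q N$-module. The formal series $\sum_{k\in\Z}t^ke_k$ with $e_k\in I$ form a $\Q N'$-module, in which $h\in N$ acts by $h\,t^ke=t^k(t^{-k}ht^k)e$. Let $I^+$ and $I^-$ be the submodules of series whose exponents are bounded below and above, respectively.

\begin{lem}\label{series}
Suppose that $I$ is injective and that, for each $0\neq a\in\Q N$, the element $t^kat^{-k}$ acts injectively on $I$ for all but finitely many $k$. Then $I^+$ and $I^-$ are injective $\Q N'$-modules.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $I^-$. We identify it with the set of $\Q N$-linear maps $\psi:\Q N'\to I$ such that $\psi(t^k)=0$ for $k\gg0$, with action $(y\psi)(y')=\psi(y'y)$. We use Baer's criterion. Let $\mathfrak a\neq0$ be a left ideal of $\Q N'$, let $f:\mathfrak a\to I^-$ be a homomorphism, and put $f_0(y)=f(y)(1)$.

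The width of a non-zero element of $\Q N'$ is the difference between its highest and lowest exponents of $t$. Choose $x=a_0+\cdots+a_dt^d\in\mathfrak a$ of least width, with $a_0\neq0$. Choose $k_0$ so that, for $k\geq k_0$, we have $f_0(t^kx)=0$ and $a^{(k)}=t^ka_0t^{-k}$ acts injectively on $I$.

We claim that $f_0$ vanishes on every element of $\mathfrak a$ whose exponents are all at least $k_0$. Otherwise let $y$ be a counterexample of least width, with lowest term $bt^k$. Suppose that $sb=s'a^{(k)}$ with $s,s'\in\Q N$. Then $sy-s't^kx$ is zero or has smaller width than $y$, and its exponents are at least $k_0$. So $sf_0(y)=0$. Hence there is a homomorphism $\Q Nb+\Q Na^{(k)}\to I$ sending $b$ to $f_0(y)$ and $a^{(k)}$ to $0$. Since $I$ is injective, there is $e\in I$ with $be=f_0(y)$ and $a^{(k)}e=0$. Then $e=0$, a contradiction.

By the claim, $f_0$ extends by zero over $\bigoplus_{k\geq k_0}\Q Nt^k$. It then extends to a $\Q N$-linear map $\psi:\Q N'\to I$. We have $\psi\in I^-$ and $f(y)=y\psi$ for all $y\in\mathfrak a$.
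\end{proof}

\begin{proof}[Proof of Proposition~\ref{modules}]
Let $N\subset\Gamma$ be a subgroup that contains all the $\eta_i$, and that either contains $B$ or is contained in $B$. Put $V_i^N=\Q N/\Q N\Delta_{p_i}(\eta_i)$, and let $I_i^N$ be its injective hull. Write a non-zero element of $\Q N$ as $\sum b_gg$, with $b_g\in\Q[B\cap N]$ and with the $g$ in distinct cosets of $B$. Call it \emph{$N$-regular} (for $i$) if each non-zero $b_g$ is coprime to $\Delta_{p_i}(h\eta_ih^{-1})$ for all $h\in N$. Call $N$ \emph{good} if
\begin{itemize}
\item $N$-regular elements act injectively on $I_i^N$, for each $i$, and
\item statement (b) holds with $N$ and $I_i^N$ in place of $\Gamma$ and $I_i$.
\end{itemize}
By Lemma~\ref{coprime}, parts (a) and (b) follow once $\Gamma$ is good.

\medskip\noindent\emph{Step 1: finitely generated subgroups $N\subset B$ are good.}
We omit the superscript $N$. Let $F$ be the field of fractions of $\Q N$, and let $O_i$ be the principal ideal domain obtained by inverting the elements coprime to $\Delta_{p_i}(\eta_i)$. Then $I_i=F/O_i$, on which regular elements act bijectively. This module is a union of iterated extensions of $O_i\otimes_{\Q N}V_i$, which is in turn a direct limit of copies of $V_i$.

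Unadorned tensor products below are over $\Q$, with the diagonal action. Each $V_i$ is a direct sum of planes indexed by $N/\langle\eta_i\rangle$. For $i\neq l$, the group $N$ acts freely on $N/\langle\eta_i\rangle\times N/\langle\eta_l\rangle$. So $V_i\otimes V_l$ is free over $\Q N$, with $v_i\otimes v_l$ as part of a basis. Flatness is preserved by direct limits, by extensions, and by tensoring with any module. Hence any tensor product of at least two of the modules $V_i$ or $I_i$, with distinct indices, is flat.

Since $c\geq3$, we can replace one factor at a time and conclude that the map of coinvariants
$$(V_1\otimes\cdots\otimes V_c)_N\longrightarrow(I_1\otimes\cdots\otimes I_c)_N$$
is injective. The class of $v_1\otimes\cdots\otimes v_c$ is non-zero, because $v_1\otimes v_2$ generates a free summand.

Put $I_\sigma=\bigotimes_{i\in\sigma}I_i$. For $\kappa\subset\sigma$ and $r\in\Q N$, let $r_\kappa$ denote the operator on $I_\sigma$ given by the diagonal action of $r$ on the factors in $\kappa$. These operators commute. Define $E_\sigma$ by inverting on $I_\sigma$ all $r_\kappa$ with $r\neq0$, $\kappa\subset\sigma$ and $2\leq|\kappa|\leq c-2$. The tensor product induces the multiplication.

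For such $\kappa$, let $\kappa'$ be its complement in $\{1,\ldots,c\}$. Both $I_\kappa$ and $I_{\kappa'}$ are flat. So $r$ is injective on $I_\kappa$, and therefore $r_\kappa$ is injective on $(I_\kappa\otimes I_{\kappa'})_N$. It follows that $v_1\otimes\cdots\otimes v_c$ remains non-zero in the localization $(E_{\{1,\ldots,c-1\}}\otimes I_c)_N$. Any linear functional sending it to $1$ gives $\tau$.

\medskip\noindent\emph{Step 2: an increasing union $N=\bigcup N_k$ of good subgroups is good.}
The natural $\Q N_k$-linear retraction $V_i^N\to V_i^{N_k}$ extends to a $\Q N_k$-linear map $f_k:I_i^N\to I_i^{N_k}$. Let $a$ be $N$-regular and let $0\neq e\in I_i^N$. Some multiple $re$ is a non-zero element of $V_i^N$. For large $k$ it follows that $f_k(e)\neq0$, and $a$ is $N_k$-regular. So $f_k(ae)=af_k(e)\neq0$.

Let $E^k$ and $\tau^k$ be the algebra and the form for $N_k$. The group $N$ acts on the spaces $\prod_kE^k_\sigma/\bigoplus_kE^k_\sigma$. These form an algebra with the required bijectivity property. The $f_k$ define $\Q N$-linear maps $I_i^N\to\prod_kI_i^{N_k}/\bigoplus_kI_i^{N_k}$. Replace the degree one parts of the algebra by the $I_i^N$, and define their products through these maps. The $\tau^k$ give an invariant form with values in $\prod_k\Q/\bigoplus_k\Q$. Compose it with a linear functional sending $(1,1,\ldots)$ to $1$.

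\medskip\noindent\emph{Step 3: if $N\supset B$ is good, then so is any subgroup $N'=N\rtimes\langle t\rangle$ of $\Gamma$.}
Let $0\neq b\in\Q B$. By Lemma~\ref{coprime}(3) and the hypothesis on centralizers, $b$ is coprime to $\Delta_{p_i}(h\eta_ih^{-1})$ for all $h$ outside finitely many cosets of $B$. So if $0\neq a\in\Q N$, then $t^kat^{-k}$ is $N$-regular for all but finitely many $k$. By Lemma~\ref{series}, the modules $(I_i^N)^\pm$ are injective. They contain $V_i^{N'}=\bigoplus_kt^kV_i^N$. So we can choose embeddings
$$I_i^{N'}\subset(I_i^N)^+\quad(i<c),\qquad I_c^{N'}\subset(I_c^N)^-$$
that extend the identity of $V_i^{N'}$. An $N'$-regular element acts injectively on $(I_i^N)^\pm$, as one sees from the lowest or highest term of a product.

Let $E$ and $\tau$ be given for $N$. Put $E'_{\{i\}}=I_i^{N'}$, and $E'_\sigma=(E_\sigma)^+$ for $|\sigma|\geq2$. Define
$$\Big(\sum t^ke_k\Big)\Big(\sum t^ke_k'\Big)=\sum t^k(e_ke_k'),\qquad
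\tau'\Big(\sum t^ke_k,\sum t^ke_k'\Big)=\sum\tau(e_k,e_k').$$
The last sum is finite, because one series is bounded below and the other is bounded above. The product is $N'$-equivariant, $\tau'$ is invariant, and $\tau'(v_1\cdots v_{c-1},v_c)=1$. If $2\leq|\sigma|\leq c-2$ and $0\neq a\in\Q N'$, an equation $ae=e'$ in $E_\sigma'$ has a unique solution, found recursively from the lowest term. Thus $N'$ is good.

\medskip
Steps 1 and 2 show that $B$ is good. A countable torsion-free abelian group is an increasing union of free abelian groups of finite rank. So Steps 2 and 3, applied along a PTFA series of $\Gamma^1/B$, show that $\Gamma^1$ is good. One more application of Step 3 shows that $\Gamma$ is good.

This last application also gives (c). An element $g\notin\Gamma^1$ shifts exponents by a non-zero amount, so it fixes no non-zero series that is bounded below. Moreover, $gv_i$ is concentrated in a non-zero exponent, whereas $v_c$ is concentrated in exponent zero.
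\end{proof}

\begin{thebibliography}{DMOP19}

\bibitem[CHL09]{CHL} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[COT03]{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003), 433--519.

\bibitem[CT07]{CT} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[CoT04]{CoT} J.~Conant and P.~Teichner, \emph{Grope cobordism of classical knots}, Topology \textbf{43} (2004), 119--156.

\bibitem[Dav12]{Dav} C.~W. Davis, \emph{Von Neumann rho invariants and torsion in the topological knot concordance group}, Algebr. Geom. Topol. \textbf{12} (2012).

\bibitem[DMOP19]{DMOP} C.~W. Davis, T.~Martin, C.~Otto and J.~Park, \emph{Every genus one algebraically slice knot is $1$-solvable}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1606.00479.

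\bibitem[Dwy75]{Dw} W.~G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[Har08]{Har} S.~L. Harvey, \emph{Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. \textbf{12} (2008), 387--430.

\bibitem[Hor10]{Horn} P.~D. Horn, \emph{The non-triviality of the Grope filtrations of the knot and link concordance groups}, Comment. Math. Helv. \textbf{85} (2010), 751--773.

\bibitem[Jan15]{Jang} H.~J. Jang, \emph{$2$-torsion in the grope and solvable filtrations of knots}, arXiv:1502.04436.

\bibitem[Kim16]{Kim} T.~Kim, \emph{Amenable signatures, algebraic solutions, and filtrations of the knot concordance group}, arXiv:1606.06807.

\bibitem[KT97]{KT} V.~S. Krushkal and P.~Teichner, \emph{Alexander duality, gropes and link homotopy}, Geom. Topol. \textbf{1} (1997), 51--69.

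\bibitem[Ott14]{Otto} C.~Otto, \emph{The $(n)$-solvable filtration of link concordance and Milnor's invariants}, Algebr. Geom. Topol. \textbf{14} (2014); arXiv:1211.1423.

\bibitem[PP18]{PP} J.~Park and M.~Powell, \emph{A ribbon obstruction and derivatives of knots}, arXiv:1802.00582.

\bibitem[Sch05]{Sch} R.~Schneiderman, \emph{Simple Whitney towers, half-gropes and the Arf invariant of a knot}, Pacific J. Math. \textbf{222} (2005), 169--184.

\bibitem[Str74]{Str} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\end{thebibliography}

\end{document}
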